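\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Continuous families of surfaces]{Local triviality of continuous\\ families of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of conformal mappings and continuous selections, we show that a
completely regular map whose fibers are compact surfaces is a locally trivial
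bundle. The base may be any metric space. It follows that Shchepin's conjecture
on Serre fibrations holds when the fibers are closed surfaces. We also
continuously select an interior point from Jordan domains in an arbitrary
metric space.
\end{abstract}

\maketitle

\section{Introduction}

If a compact surface moves continuously with a parameter, can it be
parametrized so that its points move continuously too? Dyer and Hamstrom
\cite{DH,HD} gave a positive answer in 1958 for parameter spaces of finite
dimension. Shchepin conjectured, in the language of Serre fibrations, that no
bound on that dimension is needed \cite{BCS}. Here we prove that this is so.

Let $p\colon E\to B$ be a continuous surjection of metric spaces, with fibers
$F_b:=p^{-1}(b)$. We say $p$ is \emph{completely regular} if for every $b\in B$
and $\epsilon>0$ there is $\delta>0$ such that, whenever $d(b,b')<\delta$, some
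homeomorphism $F_b\to F_{b'}$ moves all points by less than $\epsilon$. A
\emph{surface} is a compact connected $2$-manifold, and it is \emph{closed} if
it has no boundary. Our main result is:

\begin{thm}\label{thm:main}
Every completely regular map whose fibers are surfaces is a locally trivial
fiber bundle.
\end{thm}

Shchepin's conjecture states that a Serre fibration over a locally arcwise
connected metric space is locally trivial, if its fibers are homeomorphic to a
fixed manifold of dimension $n\leq4$; see \cite{BCS}. The case $n=1$ goes back
to the work of Whitney on regular families of curves \cite{whitney}. For $n=2$
we obtain:

\begin{thm}\label{thm:serre}
Let $p\colon E\to B$ be a Serre fibration of metric spaces, where $B$ is locally
arcwise connected. If all fibers are homeomorphic to a fixed closed surface,
then $p$ is locally trivial.
\end{thm}

The proof of Dyer and Hamstrom rests on Michael's finite-dimensional selection
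theorem \cite{michael56}, which fails over infinite-dimensional spaces
\cite{pixley}. The strongest earlier result known to us for such bases is due to
Brodsky, Chigogidze, and Shchepin \cite{BCS}. They showed that Serre fibrations
of compacta with surface fibers have local \emph{sections}, when the base is an
absolute neighborhood retract. They obtained local sections for $3$-manifold
fibers as well \cite{BCS3}.

Our starting point is an idea of Belegradek and Ghomi \cite{BG}. They trivialized
the infinite-dimensional family of Jordan domains in a Riemannian surface by
Riemann maps, which are canonical and depend continuously on the domain. The
fibers in Theorem \ref{thm:main} carry no conformal structure, and to choose one
continuously is the problem itself. So in Section \ref{sec:charts} we give each
fiber a compact family of weighted charts. In Sections \ref{sec:cells} and
\ref{sec:shrink} we use these charts to construct nested Jordan domains which
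vary continuously with the fiber. In Section \ref{sec:conformal} we apply the
trivialization of \cite{BG} to these domains in all charts at once, and combine
the results. Section \ref{sec:applications} contains the proof of Theorem
\ref{thm:serre}, and an extension of the basic point selection theorem of
\cite{BG} to all metric spaces.

\begin{note}
The weights in Section \ref{sec:charts} are modeled on the use of Milyutin maps
in selection theory \cite{RSS}, with integrals replaced by maxima as in the
theory of idempotent measures \cite{zarichnyi}. The gluing of local
trivializations in Section \ref{sec:conformal} follows Siebenmann
\cite[Sec. 6]{siebenmann}. We do not treat noncompact fibers, Serre fibrations
whose fibers have boundary, or the cases $n=3$, $4$ of the conjecture.
\end{note}

\section{Weighted Charts}\label{sec:charts}

Until Section \ref{sec:applications}, $p$ is as in Theorem \ref{thm:main}. Most
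of our work goes into the following local statement:

\begin{prop}\label{prop:local}
Every interior point $y_0$ of a fiber $F_{b_0}$ has an open neighborhood in $E$
which is homeomorphic, over an open set $U\subset B$, to
$U\times(1,2)\times\S^1$.
\end{prop}

Note that $p$ is open and proper. In particular, if $b_i\to b$, then any continua
$C_i\subset F_{b_i}$ subconverge in the Hausdorff sense to a continuum in $F_b$.
We write $D(y,\epsilon)$ for open balls in $E$, and say that a set is
\emph{within $\eta$ of $C$} if it lies in the open $\eta$-neighborhood of $C$.
Boundaries of subsets of a fiber are taken in that fiber.

Let $\Delta_r\subset\C$ be the closed disk of radius $r$ about $0$, and
$\Delta:=\Delta_4$. Fix an embedding $g_0\colon\Delta\to\inte(F_{b_0})$ with
$g_0(3/2)=y_0$, and a continuous extension $h\colon E\to\C$ of $g_0^{-1}$. A
\emph{chart over $b$} is an embedding $g\colon\Delta\to F_b$ at uniform distance
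less than $\eta_0$ from $g_0$. Let $E_0$ be the open $2\eta_0$-neighborhood of
$g_0(\Delta_3)$ in $E$. If $\eta_0$ is small, then every chart $g$ over $b$
satisfies
\begin{equation}\label{eq:chart}
|h(g(\xi))-\xi|<1/10,\qquad g(\Delta_3)\subset E_0\cap F_b\subset g(\inte(\Delta)).
\end{equation}
The last inclusion follows from a degree argument, after moving $F_b$ to
$F_{b_0}$ by a small homeomorphism. Charts exist over an open neighborhood of
$b_0$, and we replace $B$ by that neighborhood. We cannot yet select one chart
over each point, but we can select many:

\begin{lem}\label{lem:weights}
There exist a metrizable space $X$, a proper map $\pi\colon X\to B$, charts $g_x$
over $\pi(x)$ which depend continuously on $x\in X$, and a lower semicontinuous
function $w\colon X\to[0,\infty]$, such that:
\begin{enumerate}[(i)]
\item $w$ vanishes at some point of each fiber $X_b:=\pi^{-1}(b)$;
\item if $w(x)<\infty$ and $b_i\to\pi(x)$, then there are $x_i\in X_{b_i}$ with
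$x_i\to x$ and $\limsup w(x_i)\leq w(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $n$ take a locally finite partition of unity
$\{\varphi_\alpha\}_{\alpha\in A_n}$ on $B$ whose supports have diameter less
than $2^{-n}$. Give $A_n$ the discrete topology. Let
$X\subset B\times\prod A_n$ consist of all $x=(b,\alpha_1,\alpha_2,\dots)$ with
$b\in\supp\varphi_{\alpha_n}$ for every $n$. Set $\pi(x):=b$, and
$$
w(x):=\sum_n\log\frac{\max_{\alpha\in A_n}\varphi_\alpha(b)}{\varphi_{\alpha_n}(b)}.
$$
Then $\pi$ is proper, $w$ is lower semicontinuous, and (i) holds. For (ii), keep
the first $k_i$ indices of $x$, choose the others to maximize
$\varphi_\alpha(b_i)$, and let $k_i\to\infty$ slowly.

The projection $X\to\prod A_n$ is an embedding, so $X$ has covering dimension
zero. The embeddings of $\Delta$ into the completion of $E$ at distance less than
$\eta_0$ from $g_0$ form a completely metrizable space. The charts over $\pi(x)$
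form a nonempty closed subset of it, which is lower semicontinuous in $x$ by
complete regularity. By Michael's theorem \cite{michael56}, such a family over a
zero-dimensional metrizable space has a continuous selection $x\mapsto g_x$.
\end{proof}

Set $h_x:=g_x^{-1}$. Let $A\subset E$, and $\phi(x,y)$ be a continuous real
function of $y\in A$ and $x\in X_{p(y)}$. Then
$$
\M\phi(y):=\max_{x\in X_{p(y)}}\big(\phi(x,y)-w(x)\big)
$$
is continuous on $A$. Indeed it is upper semicontinuous because $\pi$ is proper
and $w$ is lower semicontinuous, and it is lower semicontinuous by (ii).
Properness also shows that if $\pi(x_i)$ converges, and
$y_i,y_i'\in g_{x_i}(\Delta)$, then
\begin{equation}\label{eq:equi}
d(y_i,y_i')\to0\quad\Longleftrightarrow\quad|h_{x_i}(y_i)-h_{x_i}(y_i')|\to0 .
\end{equation}
The next observation is the source of all uniform estimates below.

\begin{lem}\label{lem:ray}
For every $b\in B$ and $\epsilon>0$ there is $\delta>0$ with the following
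property. Let $d(\pi(x),b)<\delta$, and $P\subset\C$ be an open round disk.
Suppose that $y,c\in g_x(\Delta)$, $h_x(y)\notin P$, and $d(y,c)\geq\epsilon$.
Then some path in $g_x(\Delta\setminus P)$ joins $y$ to $g_x(\partial\Delta)$ and
misses $D(c,\delta)$.
\end{lem}
\begin{proof}
Any two closed half-circles of directions intersect. So there is a ray from
$h_x(y)$ along which neither the distance to the center of $P$ nor the distance
to $h_x(c)$ decreases. By \eqref{eq:equi}, its image under $g_x$ is the desired
path.
\end{proof}

We call these paths \emph{rays}. By \eqref{eq:chart} they end outside $E_0$. We
will use them together with a form of the classical lemma of Alexander and
Janiszewski \cite[Chap. V]{newman}:

\begin{lem}\label{lem:alexander}
Let $\Omega\subset F_b$ be an open set homeomorphic to $\R^2$, $A\subset F_b$ be
closed, and $D\subset F_b$ be open. Let $\alpha\subset\Omega\setminus A$ and
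$\sigma\subset\Omega\cap D$ be paths with the same end points. Suppose that each
point of $(A\cap\Omega)\setminus D$ is joined to $F_b\setminus\Omega$ by a path
which misses $\alpha\cup\sigma$. Then the end points are joined by a path in
$(\Omega\cap D)\setminus A$.
\end{lem}
\begin{proof}
In the plane $\Omega$, the loop $\alpha-\sigma$ has winding number zero about
each point of $(A\cap\Omega)\setminus D$. So it is null-homologous in
$(\Omega\setminus A)\cup(\Omega\cap D)$. Its Mayer--Vietoris boundary, which is
the difference of the end points, therefore vanishes in
$H_0((\Omega\cap D)\setminus A)$.
\end{proof}

\section{Filtrations and Cells}\label{sec:cells}

Here we describe nested families of Jordan domains which are allowed to jump, and
study their jumps. Let $\F$ be the set of continuous functions $u\colon E\to[1,2]$
which equal $1$ on $E_0\cap\{|h|\leq3/4\}$, and equal $2$ outside the closed set
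$E_0\cap\{|h|\leq5/2\}$. For $u\in\F$ and $1<t<2$ set
$$
W_{b,t}:=F_b\cap\{u<t\},\quad K_{b,t}:=F_b\cap\{u\leq t\},\quad E(u):=\{1<u<2\}.
$$
We drop the subscripts when they are clear, and write $W'$, $K'$ for the sets
associated with a function $u'$. By \eqref{eq:chart}, $K_{b,t}$ lies in the open
disk $g_x(\inte(\Delta_3))$ for every $x\in X_b$. We say $u$ is a
\emph{filtration}, with \emph{modulus} $\omega\colon B\times\R^+\to\R^+$, if:
\begin{enumerate}[(F1)]
\item each $W_{b,t}$ is connected and simply connected;
\item if $\delta=\omega(b,\epsilon)$ and $d(b,b')<\delta$, then any two points of
$W_{b',t}$ at distance less than $\delta$ are joined in $W_{b',t}$ by a path of
diameter less than $\epsilon$;
\item each point of $\partial W_{b,t}$ is a limit of points of $F_b$ where $u>t$.
\end{enumerate}
A bounded simply connected plane domain which is uniformly locally connected is
bounded by a Jordan curve \cite[Chap. VI]{newman}. So each $W=W_{b,t}$ is the
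interior of a Jordan domain. Furthermore $K=K_{b,t}$ is the intersection of the
closed disks $\ol W_{b,t'}$, $t'>t$. Hence $K$ is a continuum which contains the
inside of each of its Jordan curves. It also satisfies (F2), with continua of
diameter at most $\epsilon$ in place of paths. In particular $K$ is locally
connected, and so locally arcwise connected.

\begin{lem}\label{lem:neck}
Each component of $K\setminus\ol W$ has exactly one limit point on $\partial W$.
\end{lem}
\begin{proof}
There is at least one, since $K$ is connected. If there were two, then some arc
in $K$ would meet $\ol W$ precisely in its end points. Together with a crosscut
of $W$, it would form a Jordan curve in $K$ which encloses an open arc of
$\partial W$. This contradicts (F3).
\end{proof}

For $z\in\partial W$, let $C$ be the union of $z$ and the components of
$K\setminus\ol W$ with limit point $z$. We call $C$ the \emph{cell} of $u$ with
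\emph{neck} $z$ and \emph{level} $t$. The cells partition $E(u)$. By local
connectedness of $K$, $C$ is a continuum and $C\setminus\{z\}$ is open in $K$. So
a connected subset of $K$ which meets both $C$ and its complement contains $z$.
Moreover, for each $\delta>0$,
\begin{equation}\label{eq:gate}
K\cap\ol N\subset C\cup D(z,\delta)
\end{equation}
for all sufficiently small neighborhoods $N$ of $C$ in $E$. Thus a cell can be
entered only near its neck, and this persists under perturbations:

\begin{lem}\label{lem:gate}
Let $C$ be a cell of a filtration $u$ with neck $z$, $V$ be a neighborhood of $C$
in $E$, $\omega$ be a modulus, and $\eta>0$. Then there are a neighborhood
$V^-\subset V$ of $C$ and $\kappa>0$ with the following property. Let $u'$ be a
filtration with modulus $\omega$ such that $|u'-u|<\kappa$ on $F_b$, and $\tau$
be a value of $u'$ on $V^-\cap F_b$. Then $K'_{b,\tau}\cap V^-$ lies in a
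connected subset of $K'_{b,\tau}\cap V$ which meets $W'_{b,\tau}\cap D(z,\eta)$.
\end{lem}
\begin{proof}
Choose $\epsilon<\eta$ with $D(z,2\epsilon)\subset V$, and set
$\delta:=\min\{\epsilon,\omega(p(z),\epsilon)\}$. Take an open set $N\supset C$
with $\ol N\subset V\cap E(u)$ which satisfies \eqref{eq:gate} for $\delta/2$. If
$V^-\subset N$ and $\kappa$ are small, then $b$ is close to $p(z)$ and $\tau$ is
close to the level of $C$. Then $K'\cap\partial N\subset D(z,\delta/2)$ since $p$
is proper, and $W'$ contains a point $a\in D(z,\delta/2)$ since $p$ is open. The
continuum $K'$ does not lie in $N$. So each point of $K'\cap N$ is joined to
$\partial N$ by a continuum in $K'\cap\ol N$. From there it is joined to $a$ by a
continuum in $K'$ of diameter at most $\epsilon$, which lies in $V$.
\end{proof}

\begin{lem}\label{lem:usc}
Let $u$ be a filtration, and $u_i$ be filtrations with a common modulus. Let
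$C_i\subset F_{b_i}$ be a cell of $u_i$, and suppose that
$\sup_{F_{b_i}}|u_i-u|\to0$. If $C_i$ converge to $L\subset E(u)$, then $L$ lies
in a cell of $u$.
\end{lem}
\begin{proof}
We may assume that the necks of $C_i$ converge to a point $z^*$. Let $C$ be a
cell of $u$ which meets $L$, and $V$ be any neighborhood of $C$. For large $i$,
$C_i$ meets $V^-$, so by Lemma \ref{lem:gate} its neck lies in $V$. Hence
$z^*\in C$, which determines $C$.
\end{proof}

Taking $u_i=u$, we see that the cells form an upper semicontinuous decomposition
of $E(u)$. So the decomposition space is a closed image of a metric space, and is
therefore paracompact \cite{michael57}. Say that an open cover of $E(u)$ is
\emph{adapted} to $u$ if each cell lies in one of its members. It follows that
every adapted cover has an adapted star refinement, each of whose members is
within a prescribed distance of a cell.

The modulus of a filtration will deteriorate as we modify it. The next property
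will not. We say $u$ is \emph{convex on} an open set $O\subset E(u)$ if, for all
$b$, $t$, and $y\in O\cap\partial W_{b,t}$, there are $x\in X_b$ and an open
round disk $P\subset\C$ with
$$
h_x(O\cap W_{b,t})\subset P,\qquad h_x(y)\notin P.
$$
A filtration is \emph{admissible} if it is convex on some neighborhood of each of
its cells.

\begin{lem}\label{lem:convex}
For every $b\in B$ and $\epsilon>0$ there is $\delta>0$, which depends only on
the charts, with the following property. Let $C\subset K_{b',t}$ be a cell of
level $t$ and neck $z$ of any filtration, where $d(b,b')<\delta$. Suppose that
the filtration is convex on $O\supset C$. If $y\in C$ and $a\in W_{b',t}$ lie in
a connected subset of $K_{b',t}\cap O$, and $d(y,a)<\delta$, then
$d(y,z)\leq\epsilon$.
\end{lem}
\begin{proof}
Fix $x\in X_{b'}$, and set $\Omega:=g_x(\inte(\Delta_3))$ and
$D:=D(y,\epsilon)\cap F_{b'}$. Let $\sigma$ be the image under $g_x$ of the
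segment from $h_x(y)$ to $h_x(a)$. For $t'>t$ there is a path $\alpha$ from $y$
to $a$ in $W_{b',t'}\cap O$. Let $A$ be the closure of $O\cap\partial W_{b',t'}$.

If $\delta$ is small, then so is $\sigma$, by \eqref{eq:equi}. Convexity and
Lemma \ref{lem:ray} then show that every point of $O\cap\partial W_{b',t'}$
outside $D(y,\epsilon/2)$ has a ray which misses $\alpha\cup\sigma$. Each point
of $A\setminus D$ is joined to such a point by a short path which misses
$\alpha\cup\sigma$. So Lemma \ref{lem:alexander} yields a path from $y$ to $a$ in
$D\setminus A$. Until it leaves $O$, this path stays in $W_{b',t'}$. Letting
$t'\to t$, we obtain a continuum in $K_{b',t}\cap\ol D$ which contains $y$, and
contains either $a$ or a point outside $O$. This continuum leaves $C$, and so it
contains $z$.
\end{proof}

To produce filtrations we need to discard extra components of sublevel sets. For
$f\in\F$ and $y\in F_b$, let $\widehat f(y)$ be the infimum of $\max_\gamma f$
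over all paths $\gamma$ in $F_b$ from $g_x(0)$ to $y$, where $x\in X_b$. The
initial point may be replaced by any point of $E_0\cap F_b$ with $|h|<2/5$, since
these lie in the disk $g_x(\Delta_{1/2})$, on which $f=1$. The operation
$f\mapsto\widehat f$ does not increase uniform distances on a fiber, and commutes
with small homeomorphisms between fibers. So $\widehat f$ is continuous by
complete regularity, and $\widehat f\in\F$. Note that $\widehat f\geq f$, that
$F_b\cap\{\widehat f<t\}$ is the component of $F_b\cap\{f<t\}$ which contains
$g_x(0)$, and that $f=t$ on the boundary of this component.

\begin{lem}\label{lem:start}
There is an admissible filtration $u_0$ with $1.4\leq u_0(y_0)\leq1.6$.
\end{lem}
\begin{proof}
Let $\varrho:=\M|h_x|$ on $E_0$, which differs from $|h|$ by at most $1/10$. Set
$f:=\max\{1,\min\{2,\varrho\}\}$ on $E_0$, $f:=2$ elsewhere, and
$u_0:=\widehat f$. The bounds on $u_0(y_0)$ follow by considering the path
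$g_0([0,3/2])$.

If $y\in\partial W_{b,t}$, then $|h_x(y)|-w(x)=t$ for some $x\in X_b$. The open
disk $P$ of radius $t+w(x)$ about $0$ contains $h_x(W_{b,t})$, and $\varrho>t$
where $h_x\notin\ol P$. So (F3) holds, and $u_0$ is convex on $E(u_0)$. Each
boundary point of $W_{b,t}$ has a ray which misses $W_{b,t}$, and this gives
(F1). Finally (F2) follows from Lemmas \ref{lem:ray} and \ref{lem:alexander},
with $A=\partial W_{b,t}$ and with $\Omega$, $\sigma$ as in the last proof.
\end{proof}

\section{Shrinking the Cells}\label{sec:shrink}

Next we remove the jumps of $u_0$, by proving:

\begin{prop}\label{prop:limit}
There is $u_\infty\in\F$ with $y_0\in E(u_\infty)$ such that each of its sets
$K_{b,t}$ is a Jordan domain with interior $W_{b,t}$. Furthermore, given $b$,
$t$, and $\epsilon>0$, there is $\delta>0$ such that, for $(b',t')$ near $(b,t)$,
any two points of $W_{b',t'}$ at distance less than $\delta$ are joined in
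$W_{b',t'}$ by a path of diameter less than $\epsilon$.
\end{prop}

The idea is to tilt each large cell, so that it is swept out gradually from its
neck. This creates new cells, and so has to be repeated. For a single step, let
$u$ be an admissible filtration, $\U$ be a cover adapted to $u$, and
$0<\eta<1/10$. Call a cell \emph{large} if its diameter is at least $\eta$ and
its level lies in $[1+2\eta,2-2\eta]$.

Let $C\subset K=K_{b,t}$ be a large cell of level $t$ with neck $z$. Extend
$x\mapsto h_x(z)$ from $X_b$ to a continuous map $\zeta\colon X\to\Delta$. Define
$\psi$ on $E_0$, and a number $r$, by
$$
\psi:=\M|h_x-\zeta(x)|,\qquad r:=\frac13\max_C\psi .
$$
Then $0\leq\psi\leq8$, $\psi(z)=0$, and $r>0$. Let $\chi\colon\R\to[0,1]$ be
continuous and nonincreasing, equal to $1$ on $(-\infty,r]$ and to $0$ on
$[2r,\infty)$. Choose a neighborhood $V$ of $C$, within $\eta$ of $C$, on which
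$u$ is convex. Let $V^-$ be given by Lemma \ref{lem:gate} for the modulus of $u$.
Using \eqref{eq:gate}, choose an open set $N^+\supset C$ with
$\ol{N^+}\subset V^-$ so small that:
\begin{enumerate}[(N1)]
\item $\ol{N^+}$ lies in a member of $\U$, and $1+\eta<u<2-\eta$ on it;
\item each $y\in\ol{N^+}$ is within $\eta$ of a point $y^*\in C$ with
$|\psi(y)-\psi(y^*)|<\eta$;
\item $K\cap\ol{N^+}\subset C\cup\{\psi<r\}$.
\end{enumerate}
Next choose an open set $N\supset C$ such that every cell which meets $\ol N$
lies in $N^+$. For $b'$ near $b$ set
$$
\ell(b'):=\min_{F_{b'}\cap\ol{N^+}}\,(u+\chi\circ\psi).
$$
We have $\ell(b)\leq t$, while $u+\chi\circ\psi>t$ on
$F_b\cap\ol{N^+}\setminus N$ by (N3). Since $p$ is open and proper, there are
$\kappa>0$ and a neighborhood $U$ of $b$ such that $\ell$ is continuous on $U$,
and
\begin{equation}\label{eq:collar}
u+\chi\circ\psi>\ell\circ p+\kappa\quad\text{on}\quad p^{-1}(U)\cap\ol{N^+}\setminus N .
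\end{equation}

By Lemma \ref{lem:usc} the union of the large cells is closed in $E$. So near
each fiber finitely many of the sets $N$ suffice for every large cell to lie in
one of them. A partition of unity on $B$ now yields large cells $C_j$, with data
$z_j$, $\psi_j$, $N_j$, and so on, and continuous functions
$\varphi_j\colon B\to[0,1]$ with locally finite supports in $U_j$, such that
\begin{equation}\label{eq:cover}
\text{each large cell in $F_b$ lies in some $N_j$ with $\varphi_j(b)>0$.}
\end{equation}
Say that $j$ is \emph{active} at $y$ if $y\in N_j$ and $\varphi_j(p(y))>0$. Let
$\varepsilon\colon B\to(0,\eta/16)$ be continuous, with $8\varepsilon<\kappa_j$
on $\supp\varphi_j$. For $y\in F_b\cap\ol{N_j^+}$, where $\varphi_j(b)>0$, set
$$
f_j(y):=\ell_j(b)-\chi_j(\psi_j(y))+\varepsilon(b)\varphi_j(b)\psi_j(y).
$$
On each such fiber $f_j$ is a strictly increasing function of $\psi_j$. By the
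definition of $\ell_j$ we have $f_j\leq u+8\varepsilon\varphi_j$, and by
\eqref{eq:collar} we have $f_j<u$ outside $N_j$. So
$$
f(y):=\max\big(\{u(y)\}\cup\{f_j(y)\mid j\text{ is active at }y\}\big)
$$
is continuous. We set $u':=\widehat f$. Then
\begin{equation}\label{eq:close}
u\leq u'\leq u+8\varepsilon\circ p,\qquad\text{and}\qquad f_j\leq u'
\text{ wherever $f_j$ is defined.}
\end{equation}
By (N1), $E(u')=E(u)$, and the sublevel sets of $u'$ and $u$ agree at all levels
outside $[1+\eta,2-\eta/2]$.

\begin{lem}\label{lem:step1}
The function $u'$ is a filtration, with a modulus $\omega'$ which does not depend
on $\varepsilon$. Each point of $\partial W'_{b,t}$ is joined to
$\partial W_{b,t}$ by a path which misses $W'_{b,t}$ and lies in a member of
$\U$.
\end{lem}
\begin{proof}
Let $y\in\partial W'$, so that $f(y)=t$. If $u(y)=t$, then $y\in\partial W$, and
(F3) at $y$ is inherited from $u$. Otherwise $f_j(y)=t>u(y)$ for some active $j$.
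Take $x\in X_b$ at which the maximum defining $\psi_j(y)$ is attained. Let $P$ be
the open disk about $\zeta_j(x)$ whose boundary passes through $h_x(y)$. At points
of $F_b\cap\ol{N_j^+}$ we then have
\begin{equation}\label{eq:support}
f_j\geq t\ \text{ if }\ h_x\notin P,\qquad f_j>t\ \text{ if }\ h_x\notin\ol P.
\end{equation}
This gives (F3) at $y$. It also shows that a ray from $y$ in
$g_x(\Delta\setminus P)$ misses $W'$ as long as it stays in $\ol N_j$. Where the
ray first meets $\partial N_j$ we have $u>f_j\geq t$. So it reaches $\partial W$
inside $N_j$. This proves the second assertion, which in turn yields (F1).

For (F2), fix a point of $B$ and $\epsilon>0$, and consider nearby fibers. Let
$\delta_1\leq\epsilon$ be given by Lemma \ref{lem:ray}. By (F2) for $u$, any two
sufficiently close points $a,a'\in W'$ are joined by a path $\sigma$ in
$W\cap D(a,\delta_1)$. The rays above, from points outside $D(a,\epsilon)$, may
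be chosen to miss $\sigma$. So Lemma \ref{lem:alexander}, with $\Omega=W$ and
$A=\partial W'$, joins $a$ to $a'$ in $W'\cap D(a,\epsilon)$. None of these
constants depends on $\varepsilon$.
\end{proof}

\begin{lem}\label{lem:step2}
If the function $\varepsilon$ is small enough, then $u'$ is admissible and $\U$
is adapted to $u'$. Furthermore, for each cell $C'\subset K'_{b,\tau}$ of level
$\tau$, there are a cell $C$ of $u$ and an open set $O\supset C\cup C'$, within
$\eta$ of $C$, such that:
\begin{enumerate}[(i)]
\item if $j$ is active at some point of $O$, then $O\subset N_j^+$;
\item $u'$ is convex on $O$;
\item $C'$ lies in a connected subset of $K'_{b,\tau}\cap O$ which contains a
point of $W'_{b,\tau}$ within $\eta$ of the neck of $C$.
\end{enumerate}
\end{lem}
\begin{proof}
The closed sets $\ol N_j\cap p^{-1}(\supp\varphi_j)$ form a locally finite
family, and a cell of $u$ which meets one of them lies in the corresponding
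$N_j^+$. So each cell $C$ of $u$ has a neighborhood $O$ which satisfies (i). We
may assume that $O$ is within $\eta$ of $C$, that it lies in a member of $\U$,
and that $u$ is convex on it. Then (ii) holds for every $\varepsilon$. Indeed, at
a point of $O\cap\partial W'\cap\partial W$ we use the disk provided by $u$. At
any other point of $O\cap\partial W'$ we use \eqref{eq:support} and (i).

Apply Lemma \ref{lem:gate} to $C$, $O$, $\omega'$, and $\eta$, to obtain $O^-$
and $\kappa$. It suffices to arrange that each cell of $u'$ in $F_b$, with level
in $[1+\eta,2-\eta/2]$, lies in some $O^-$ whose constant satisfies
$\kappa>8\varepsilon(b)$; at the other levels we may take $C=C'$. Each point of
$B$ has a neighborhood on which this holds whenever $\varepsilon(b)$ is below
some positive constant. Otherwise we would obtain a sequence of cells which
contradicts Lemma \ref{lem:usc}. A partition of unity now gives a suitable
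continuous upper bound for $\varepsilon$.
\end{proof}

We iterate this step, starting with $u_0$ and using $\eta_n:=2^{-n-5}$. This
gives admissible filtrations $u_0\leq u_1\leq\cdots$. For the step from $u_n$ to
$u_{n+1}$ we use a cover $\U_n$, adapted to $u_n$, whose members are within
$\eta_n$ of cells of $u_n$. By Lemma \ref{lem:step2} we may choose $\U_{n+1}$ to
be a star refinement of $\U_n$. By \eqref{eq:close} the $u_n$ converge uniformly
to some $u_\infty\in\F$, and $y_0\in E(u_\infty)\subset E(u_0)$.

We take one more precaution. Suppose that $1+\eta_n\leq u_n(y)\leq2-\eta_n$. A
member of $\U_n$ which contains the cell through $y$ also contains points of the
same fiber, near the neck, where $u_n<u_n(y)$. Since $p$ is open and proper,
there is a continuous $\lambda_n\colon B\to\R^+$ such that every such $y$ shares
a member of $\U_n$ with a point $y'\in F_{p(y)}$ satisfying
$u_n(y')<u_n(y)-\lambda_n(p(y))$. We make the steps from $u_n$ onward so small
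that $u_\infty-u_n\leq\lambda_n\circ p$. Then
\begin{equation}\label{eq:descent}
u_\infty(y')<u_\infty(y).
\end{equation}
The main point is that the cells shrink in this process:

\begin{lem}\label{lem:shrink}
If cells of $u_n$ converge to a set $L\subset E(u_\infty)$, as $n\to\infty$
through a subsequence, then $L$ is a point.
\end{lem}
\begin{proof}
Suppose not. The limits which contain a given one lie in a compact set
$F_b\cap\{u_\infty=t\}$, and form a closed family. So we may assume that $L$ is
maximal under inclusion. Let cells $C_n'$ of $u_{n+1}$, with levels $\tau_n$ and
in fibers $F_{b_n}$, converge to $L$. We pass to subsequences freely, and assume
that their necks $z_n'$ converge to a point $z$. We use the notation of the step
from $u=u_n$ to $u'=u_{n+1}$. By maximality:
\begin{equation}\label{eq:max}
\parbox{0.8\textwidth}{if sets which converge to $L$ are within $\eta_n$ of cells
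of $u_n$, then those cells converge to $L$.}
\end{equation}

Let $C_n$ and $O_n$ be given by Lemma \ref{lem:step2} for $C_n'$. By
\eqref{eq:max}, $C_n\to L$. So the distance from $C_n'$ of the point in Lemma
\ref{lem:step2}(iii) tends to zero. By Lemma \ref{lem:convex} that point
converges to $z$. Thus the necks of $C_n$ converge to $z$.

Next suppose that $A_n$ are any cells of $u_n$ which converge to $L$, whose necks
converge to $z$, and which satisfy $A_n\subset N_j^+$ for some $j=j(n)$. Let $W$
be the sublevel set of $u_n$ at the fiber and level of $A_n$. By \eqref{eq:max},
$C_j\to L$. By the choice of $V_j^-$, Lemma \ref{lem:convex} applies to $A_n$
together with any point of $W\cap\ol{N_j^+}$, and also together with some point
of $W$ within $\eta_n$ of $z_j$. The distances of all these points from $A_n$
tend to zero. Hence
\begin{equation}\label{eq:necks}
z_j\to z,\quad\text{and any points $a_n\in W\cap\ol{N_j^+}$ converge to $z$.}
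\end{equation}
Now (N2) and \eqref{eq:equi} show that, for $y_n,y_n'\in\ol{N_j^+}$,
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi_j(y_n)\to0\ \Longleftrightarrow\ y_n\to z,\\
d(y_n,y_n')\to0\ \Longrightarrow\ \psi_j(y_n)-\psi_j(y_n')\to0 .
\end{gathered}
\end{equation}
In particular $r_j$ is bounded away from zero, since $L\neq\{z\}$. We may assume
that one of the following two cases holds for all $n$.

\emph{Case 1: $f_j(z_n')=\tau_n$ for some $j$ which is active at $z'_n$.} Then
$C_n\cup C_n'\subset O_n\subset N_j^+$, so we may take $A_n=C_n$. On $C_n'$ we
have $f_j\leq u'=\tau_n$, and therefore $\psi_j\leq\psi_j(z_n')$. By
\eqref{eq:psi}, $\psi_j(z_n')\to0$. So $C_n'\to\{z\}$, again by \eqref{eq:psi},
which is a contradiction.

\emph{Case 2: there is no such $j$.} Let $W$, $W'$ be the sublevel sets of $u$,
$u'$ at $(b_n,\tau_n)$. Then $z_n'\in\partial W$, and the sets $\{f<\tau_n\}$ and
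$\{u<\tau_n\}$ agree near $z_n'$ in $F_{b_n}$. As $\ol W$ is a Jordan domain,
$z_n'$ has small neighborhoods whose intersections with $W$ are connected. So $W$
and $W'$ agree near $z_n'$. Thus $z_n'$ is isolated in $C_n'\cap\ol W$.

Let $A_n$ be the cell of $u$ with neck $z_n'$. We claim that $C_n'\subset A_n$.
Indeed $C_n'$ is a connected subset of $K_{b_n,\tau_n}$, and so it contains the
neck of every cell of level $\tau_n$ that it meets. Points of $K_{b_n,\tau_n}$
close to $z_n'$ lie in $W$ or in cells with necks close to $z_n'$. Hence
$C_n'\cap A_n$ is both open and closed in $C_n'$, as needed.

By \eqref{eq:max}, $A_n\to L$. So $A_n$ is eventually large, and by
\eqref{eq:cover} it lies in some $N_j$ with $\varphi_j(b_n)>0$. Suppose that
$\ell_j(b_n)<\tau_n$. A point $a_n$ at which this minimum is attained lies in
$W$, and satisfies $\chi_j(\psi_j(a_n))<1$. So $\psi_j(a_n)>r_j$, which for large
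$n$ contradicts \eqref{eq:necks} and \eqref{eq:psi}. Thus
$\ell_j(b_n)\geq\tau_n$. Then $f_j>\tau_n$ where $\psi_j\geq2r_j$, and so
$\psi_j<2r_j$ on $C_n'$. But $\psi_j$ takes the value $3r_j$ on $C_j$, and both
$C_j$ and $C_n'$ converge to $L$. This contradicts \eqref{eq:psi}.
\end{proof}

Using the last lemma, we can now pass to the limit:

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Write $W^n$ for the sublevel sets of $u_n$, and $W$, $K$ for those of $u_\infty$.
Fix $b$, $t$, and $\epsilon>0$. By Lemma \ref{lem:shrink}, for all large $k$,
each member of $\U_k$ which contains a point $y$ with $(p(y),u_\infty(y))$ in a
fixed small neighborhood of $(b,t)$ has diameter less than $\epsilon$. Together
with \eqref{eq:descent}, this shows that $K_{b,t}=\ol W_{b,t}$. If $t''<t'<t$,
then
$$
K_{b,t''}\subset W^m_{b,t'}\subset W_{b,t}
$$
for large $m$. So $W_{b,t}$ is connected and simply connected.

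Fix $k$ as above, and let $(b',t')$ be near $(b,t)$. Let $a,a'\in W_{b',t'}$, and
choose $t''<t'$, close to $t'$, with $a,a'\in W_{b',t''}$. If $d(a,a')$ is below
a constant determined by the modulus of $u_{k+1}$, then these points are joined
by a path $\sigma$ in $W^{k+1}_{b',t''}\cap D(a,\epsilon)$.

Let $m$ be large. By Lemma \ref{lem:step1}, each point of
$\partial W^m_{b',t''}$ is joined to $\partial W^{k+1}_{b',t''}$, outside
$W^m_{b',t''}$, by a succession of paths which lie in members of
$\U_{m-1},\dots,\U_{k+1}$ respectively. Since each of these covers star refines
the one with the preceding index, the whole path lies in a member of $\U_k$. So
it has diameter less than $\epsilon$, and misses $\sigma$ if it starts outside
$D(a,2\epsilon)$. By Lemma \ref{lem:alexander}, $a$ and $a'$ are joined in
$W^m_{b',t''}\cap D(a,2\epsilon)$, which lies in $W_{b',t'}$. This proves the
second assertion. In particular $W_{b,t}$ is uniformly locally connected, so its
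closure is a Jordan domain.
\end{proof}

\section{Conformal Trivialization}\label{sec:conformal}

Here we complete the proof of Theorem \ref{thm:main}. As in \cite{BG}, the
trivialization comes from the continuity of Riemann maps on the closed disk. For
a Jordan domain $G\subset\C$ with $0\in\inte(G)$, let $\Phi_G\colon\Delta_1\to G$
be the homeomorphism which is conformal in the interior and satisfies
$\Phi_G(0)=0$, $\Phi_G'(0)>0$.

\begin{lem}[Carath\'eodory, Rad\'o; see {\cite[Cor. 2.4, Thm. 2.11]{pommerenke}}]\label{lem:riemann}
Let $G_i$, $G$ be uniformly bounded Jordan domains whose interiors contain a
fixed disk about $0$. Then $\Phi_{G_i}\to\Phi_G$ uniformly on $\Delta_1$ in
either of the following cases:
\begin{enumerate}[(i)]
\item the interiors of $G_i$ converge to that of $G$ in the kernel sense, and the
curves $\partial G_i$ are uniformly locally connected;
\item $\partial G_i$ have parametrizations which converge uniformly to a
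parametrization of $\partial G$.
\end{enumerate}
\end{lem}

Let $u:=u_\infty$ be given by Proposition \ref{prop:limit}. For $x\in X$ and
$1<t<2$, set $G_{x,t}:=h_x(K_{\pi(x),t})$ and $\Phi_{x,t}:=\Phi_{G_{x,t}}$. Note
that $\Delta_{1/2}\subset G_{x,t}\subset\Delta_3$.

\begin{lem}\label{lem:continuous}
The map $\Phi_{x,t}$ depends continuously on $(x,t)$.
\end{lem}
\begin{proof}
Let $(x_i,t_i)\to(x,t)$, and $G_i$, $G$ be the corresponding domains. Since $u$
is continuous, compact subsets of $\inte(G)$ eventually lie in $\inte(G_i)$, and
compact subsets of $\C\setminus G$ eventually miss $G_i$. This gives kernel
convergence.

Suppose that $q_i,q_i'\in\partial G_i$ converge to the same point
$q\in\partial G$. By Proposition \ref{prop:limit} and \eqref{eq:equi}, they are
joined by crosscuts $\sigma_i$ of $G_i$ which shrink to $q$. Let $I_i$ be the arc
of $\partial G_i$ which $\sigma_i$ separates from $0$. We need to check that
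$I_i$ shrinks to $q$ as well. If not, then we may assume that points $s_i\in I_i$
converge to $s\neq q$. Take $a\in\inte(G)$ close to $s$. For large $i$, a fixed
path in $\inte(G)$ joins $0$ to $a$ inside $G_i$, and a short path in $G_i$ joins
$a$ to $s_i$. Both paths miss $\sigma_i$, which is impossible. So Lemma
\ref{lem:riemann}(i) applies.
\end{proof}

Each chart thus provides an angular coordinate on the level curves of $u$. It
remains to combine these into one:

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $y\in E(u)$ and $x\in X_{p(y)}$, set
$$
\theta(x,y):=\Phi_{x,u(y)}^{-1}(h_x(y))\in\S^1 .
$$
This is continuous by Lemma \ref{lem:continuous}, and $\theta(x,\cdot)$ maps each
level curve $\partial W_{\pi(x),t}$ homeomorphically onto $\S^1$. The function
$\Phi_{x,t}(\xi)/\xi$ has no zeros on $\Delta_1$. Let $a_{x,t}$ be the branch of
its argument which vanishes at $0$. Since $|h|>3/4$ and $|h_x-h|<1/10$ on $E(u)$,
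$$
\beta(x,y):=\Arg\big(h_x(y)/h(y)\big)-a_{x,u(y)}\big(\theta(x,y)\big)
$$
is continuous, where $\Arg$ is the principal value. We have
$\theta=e^{i\beta}h/|h|$. Now define a continuous map
$\vartheta\colon E(u)\to\S^1$ by
$$
\vartheta:=e^{i\M\beta}\,h/|h| .
$$

Orient a level curve so that $h/|h|$ has degree one on it, and lift $h/|h|$ to a
real function $\wt h$ on its universal cover. Then each $\wt h+\beta(x,\cdot)$ is
strictly increasing, and gains $2\pi$ over a period. The same holds for
$\wt h+\M\beta$, because the maximum in $\M$ is attained. So $\vartheta$ is
bijective on each level curve. Hence
$(p,u,\vartheta)\colon E(u)\to B\times(1,2)\times\S^1$ is a proper continuous
bijection, and therefore a homeomorphism.
\end{proof}

Let $F:=F_{b_0}$. A \emph{product neighborhood} of a compact set $A\subset F$ is
an open embedding $\alpha\colon U\times O\to E$ over a neighborhood $U$ of $b_0$,
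where $O\supset A$ is open in $F$ and $\alpha_{b_0}:=\alpha(b_0,\cdot)$ is the
inclusion. To join these we use:

\begin{lem}[Edwards--Kirby \cite{EK}, Thm. 5.1]\label{lem:EK}
Let $O\subset F$ be open and $Q\subset O$ be compact. To each open embedding
$e\colon O\to F$ close to the inclusion, one may continuously assign a
homeomorphism $H_e$ of $F$ which agrees with $e$ on $Q$, and is the identity when
$e$ is the inclusion.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha$, $\alpha'$ be product neighborhoods of $A$, $A'$. Choose a compact
neighborhood $Q$ of $A\cap A'$ in the common domain of $\alpha_{b_0}$ and
$\alpha'_{b_0}$. For $b$ near $b_0$, $e_b:=(\alpha_b')^{-1}\circ\alpha_b$ is
defined near $Q$ and is close to the inclusion. The maps
$\alpha_b'\circ H_{e_b}$ agree with $\alpha_b$ on $Q$. So, after shrinking their
domains, the two families fit together to a local homeomorphism defined near
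$\{b_0\}\times(A\cup A')$. Being injective on this compact set, it is injective
nearby. Thus $A\cup A'$ has a product neighborhood.

Consequently, if every point of $F$ has a product neighborhood, then so does $F$.
The resulting maps $F\to F_b$ are open embeddings of surfaces, and hence are
onto. By Proposition \ref{prop:local}, this proves the theorem for closed
surfaces.

In general it remains to treat boundary points. The points
$(y,\pm d(y,\partial F_{p(y)}))\in E\times\R$ form a completely regular family of
closed surfaces, namely the doubles of the fibers. Trivialize this family near
$b_0$. Let $\gamma$ be a component of $\partial F$. Identify a neighborhood of
$\gamma$ in the double with a round annulus in $\C$, so that $\gamma=\S^1$ and
$F$ lies on the inner side. For $b$ near $b_0$, the component of $\partial F_b$
near $\gamma$ bounds a Jordan domain $G_b\subset\C$. By Lemma
\ref{lem:riemann}(ii), $\Phi_{G_b}$ depends continuously on $b$. The restrictions
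of these maps to a thin collar of $\S^1$ in $\Delta_1$ form a product
neighborhood of $\gamma$ in $E$.
\end{proof}

\section{Applications}\label{sec:applications}

We first deduce the result on Serre fibrations. An open map of compact metric
spaces is \emph{$0$-regular} if, whenever $y_i$ and $y_i'$ lie in a common fiber
and converge to the same point, they are eventually joined in that fiber by paths
whose diameters tend to zero. We need the following fact:

\begin{lem}[Hamstrom--Dyer \cite{HD}]\label{lem:HD}
A $0$-regular map whose fibers are homeomorphic to a fixed closed surface is
completely regular.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
By Theorem \ref{thm:main}, it suffices to check that $p$ is completely regular.
Since $B$ is locally arcwise connected, any sequence $b_i\to b$ has a subsequence
of the form $\gamma(1/k)$, for a path $\gamma\colon[0,1]\to B$ with
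$\gamma(0)=b$. So, after pulling back, we may assume that $B=[0,1]$.

Fix $s_0\in[0,1]$. As $F_{s_0}$ is a polyhedron, homotopy lifting gives a
continuous family of maps $H_s\colon F_{s_0}\to F_s$ with $H_{s_0}$ the identity.
The inclusion of each fiber into $E$ is a weak homotopy equivalence. So $H_s$ is
a homotopy equivalence of closed surfaces, and is therefore onto. It follows that
$E$ is compact and $p$ is open. If $y_i,y_i'\in F_{s_i}$ converge to
$y\in F_{s_0}$, then their preimages under $H_{s_i}$ converge to $y$ too. Join
these preimages by short paths in $F_{s_0}$, and apply $H_{s_i}$. This shows that
$p$ is $0$-regular, and Lemma \ref{lem:HD} completes the proof.
\end{proof}

Now let $Z$ be any metric space and $\Sigma$ be a surface. Let
$\mathcal{S}(\Sigma,Z)$ be the set of subspaces of $Z$ homeomorphic to $\Sigma$.
The distance between two of them is the infimum, over all homeomorphisms from one
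to the other, of the largest displacement of a point. When $\Sigma$ is a disk,
this is the space of Jordan domains in $Z$. Following \cite{BG}, a \emph{center}
on a subset of it is a continuous choice of an interior point from each domain,
where the interior is meant intrinsically.

\begin{cor}\label{cor:center}
Each element of $\mathcal{S}(\Sigma,Z)$ has a neighborhood whose members admit
continuously varying parametrizations $\Sigma\to Z$. If $\Sigma$ is a disk, then
$\mathcal{S}(\Sigma,Z)$ admits a center, which may be prescribed to agree with
any given center on a closed subset.
\end{cor}
\begin{proof}
The projection $\{(S,y)\mid y\in S\}\to\mathcal{S}(\Sigma,Z)$ is completely
regular, so it is locally trivial by Theorem \ref{thm:main}. This is the first
assertion. For disks, the interior points form a locally trivial bundle with
fiber $\R^2$ over a metric space. Sections of such a bundle extend from any
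closed set, including the empty set, by a theorem of Palais
\cite[Thm. 9]{palais}.
\end{proof}

When $Z$ is a Riemannian surface, the second assertion is \cite[Prop. 2.1]{BG}.

\begin{note}
The dimension of the fibers enters our argument through Lemmas
\ref{lem:alexander} and \ref{lem:neck}, which show that a sublevel set can jump
only through single points, and through the Riemann mapping theorem. None of
these carries over to $3$-manifolds. It would be interesting to know whether
Theorem \ref{thm:main} still holds there.
\end{note}

\end{document}
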